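\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}

\title[Polynomial bounds in Ado's theorem]{Polynomial bounds in Ado's theorem for nilpotent-by-nilpotent Lie algebras}
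\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a Lie algebra of dimension $n\geq 2$ in characteristic zero. Suppose that its radical has a nilpotent ideal of class at most $c$ with nilpotent quotient of class at most $j$. We prove that $\fg$ has a faithful representation of dimension at most $n^{3(c+1)2^j}$. No grading is assumed, and neither the class of the nilradical nor the codimension of the ideal is restricted. For metabelian Lie algebras we obtain a cubic bound. We also deduce embeddings of polynomial size into integer matrices for the corresponding torsion-free nilpotent groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Ado's theorem, a finite dimensional Lie algebra $\fg$ in characteristic zero has a faithful finite dimensional representation. Let $\mu(\fg)$ be the least dimension of such a representation. The problem of estimating $\mu(\fg)$ in terms of $n=\dim\fg$ became prominent through Milnor's question on affine structures \cite{Mil77}, a positive answer to which would have given $\mu(\fg)\leq n+1$ for solvable $\fg$. Nilpotent counterexamples were found in \cite{Ben95} and \cite{BG95}, and one is led to ask for which Lie algebras $\mu(\fg)$ is bounded by a polynomial in $n$.

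For nilpotent $\fg$, the general bound of \cite{Bur98} is $O(2^n/\sqrt n)$. Polynomial bounds are known under additional hypotheses. If $\fg$ has a nonsingular derivation, for instance if it is positively graded, then $\mu(\fg)\leq n+1$. If $\fg$ has class $c$, then $\mu(\fg)=O(n^c)$ by \cite{Bir37} and \cite{Ree69}. The result closest to ours is due to Moens \cite{Moe}, who obtains a polynomial bound when $\fg$ has an ideal of bounded class and bounded codimension. None of these applies to all metabelian Lie algebras, and we are not aware of an earlier polynomial bound for them.

We show that in Moens' result the codimension can be arbitrary, as long as the class of the quotient is bounded.

\begin{theorem}\label{thm:main}
Let $\fg$ be a Lie algebra of dimension $n\geq 2$ over a field of characteristic zero, let $\fr$ be its radical, and let $c,j\geq 1$. Suppose that $\fr$ has a nilpotent ideal of class at most $c$ whose quotient is nilpotent of class at most $j$. Then
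$$\mu(\fg)\leq n^{3(c+1)2^j}.$$
\end{theorem}

\begin{remark}
Since $[\fr,\fr]$ is always nilpotent, the case $j=1$ applies to every Lie algebra: $\mu(\fg)\leq n^{6(c+1)}$ whenever $[\fr,\fr]$ has class at most $c$. For a nilpotent Lie algebra, the exponent in Birkhoff's bound is thus controlled by the class of the derived algebra, which can be $1$ while the class of the algebra is $n-1$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} answers the question above for every product of two nilpotent varieties. It is a partial answer to the general problem: the exponent grows with $c$ and $j$, so no polynomial bound for all Lie algebras follows. We also do not decide whether one holds for all Lie algebras of derived length $3$.
\end{remark}

The main work is in the nilpotent case, which occupies Section \ref{sec:proof}; there we also obtain a statement for groups (Corollary \ref{cor:groups}). Section \ref{sec:general} reduces Theorem \ref{thm:main} to that case. In Section \ref{sec:metabelian} we give a separate construction for $c=j=1$, with a much smaller exponent.

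\begin{theorem}\label{thm:metabelian}
Let $\fg$ be a metabelian Lie algebra of dimension $n$ over a field of characteristic zero. Then
$$\mu(\fg)\leq \tfrac{4}{27}(n+1)^3+2n+2.$$
\end{theorem}

\begin{remark}
The representation used for Theorem \ref{thm:main} is a classical one, generated by the coordinate functions on a unipotent group. A version with Mal'cev coordinates underlies Nickel's algorithm \cite{Nic06}, whose output can have exponential dimension \cite{GW17}. Our contribution is the estimate of its dimension in exponential coordinates.
\end{remark}

\section{Definitions and notation}

We work over a field $k$ of characteristic zero, and all Lie algebras are finite dimensional. We use the standard structure theory from \cite[Chapters I and VII]{Bou}. The lower central series is $\gamma_1(\fg)=\fg$, $\gamma_{i+1}(\fg)=[\fg,\gamma_i(\fg)]$, so that $\fg$ has class at most $c$ if $\gamma_{c+1}(\fg)=0$.

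\begin{definition}
Let $c,j\geq 1$. A Lie algebra $\fr$ has \emph{type} $(c,j)$ if it has an ideal $\fa$ of class at most $c$ such that $\fr/\fa$ has class at most $j$. In that case one can always take $\fa=\gamma_{j+1}(\fr)$.
\end{definition}

Let $\fm$ be a nilpotent Lie algebra. The Baker--Campbell--Hausdorff product $x*y=\log(e^xe^y)$ turns $\fm$ into a unipotent algebraic group, in which the $a$-th power of $x$ is $ax$. Its adjoint representation is
$$A(x)=e^{\ad x},\qquad A(x*y)=A(x)A(y).$$
We will use the integral form of the product \cite[Theorem 5.3]{Hal15}:
\begin{equation}\label{eq:bch}
x*y=x+\int_0^1\psi\bigl(A(x)A(ty)\bigr)\,y\,dt,\qquad \psi(z)=\frac{z\log z}{z-1}.
\end{equation}
Here $\psi$ is expanded in powers of $z-1$. This is an identity of formal Lie series with rational coefficients. It therefore holds in $\fm$, where the integrand is a polynomial in $t$.

Let $k[\fm]$ be the algebra of polynomial functions on $\fm$. The algebraic group $\Aut(\fm)\ltimes(\fm,*)$ acts on the variety $\fm$ by automorphisms and left translations. Its Lie algebra $\Der(\fm)\ltimes\fm$ thus acts on $k[\fm]$, by
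$$(x\cdot f)(y)=\frac{d}{dt}\Big|_{t=0}f\bigl((-tx)*y\bigr),\qquad (\delta\cdot f)(y)=\frac{d}{dt}\Big|_{t=0}f(y-t\,\delta y).$$

\begin{definition}
The \emph{coordinate module} $M(\fm)$ is the $\fm$-submodule of $k[\fm]$ generated by the space $\fm^*$ of linear functions.
\end{definition}

For subspaces $E,E'\subseteq k[\fm]$ we write $EE'$ for the span of all products, and $E^N$ for the corresponding $N$-th power. We have $\dim E^N\leq(\dim E)^N$, and $E^N\subseteq E^{N+1}$ if $E$ contains the constants. If two matrix-valued functions on $\fm$ have entries in $E$ and $E'$ respectively, their product has entries in $EE'$.

\begin{definition}\label{dfn:E}
Let $n=\dim\fm\geq 1$. We denote by $E(\fm)\subseteq k[\fm]$ the span of the entries of the matrix-valued functions $y\mapsto(\ad y)^a$, for $0\leq a\leq n-1$.
\end{definition}

\begin{remark}\label{rem:E}
The space $E(\fm)$ does not depend on the basis, contains the constants, and has dimension at most $n^3$. Since $(\ad y)^n=0$, it contains the entries of $y\mapsto A(ty)$ for all $t\in k$ simultaneously.
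\end{remark}

\section{Proof of the bound}\label{sec:proof}

We bound the dimension of $M(\fm)$ by showing that, for each $x$, the coordinates of $y\mapsto x*y$ lie in one fixed small space of functions. By \eqref{eq:bch} this amounts to controlling all the powers of $A(x)A(ty)$. Written out, the $s$-th power has $s$ factors that depend on $y$, and $s$ can be as large as $\dim\fm-1$. Two ingredients reduce this to a bounded number of factors: a density statement, which deals with the quotient (Lemma \ref{lem:density}), and a block triangular expansion, which deals with the ideal (Lemma \ref{lem:powers}).

We first record the basic properties of the coordinate module.

\begin{lemma}\label{lem:module}
Let $\fm$ be nilpotent, and let $T\subseteq k[\fm]$ be the span of the functions $y\mapsto\lambda(x*y)$, for $x\in\fm$ and $\lambda\in\fm^*$. Then $M(\fm)\subseteq T$. Moreover, $M(\fm)$ is stable under $\Der(\fm)\ltimes\fm$, and $\fm$ acts on it faithfully by nilpotent operators.
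\end{lemma}

\begin{proof}
The functions spanning $T$ have bounded degree, so $T$ is finite dimensional. By associativity it is stable under left translations. Hence $T$ is an algebraic representation of the unipotent group $(\fm,*)$, and so an $\fm$-submodule of $k[\fm]$ on which $\fm$ acts by nilpotent operators. Taking $x=0$ shows that $\fm^*\subseteq T$, and therefore $M(\fm)\subseteq T$.

Derivations preserve $\fm^*$ and normalize $\fm$, so they preserve $M(\fm)$. Finally $(x\cdot\lambda)(0)=-\lambda(x)$ for $\lambda\in\fm^*$, so no nonzero $x\in\fm$ acts as zero.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\ff$ be the free nilpotent Lie algebra of class $j$ on two generators $\xi,\eta$, and let $m=2^{j-1}$. Then the elements
$$(a_1\xi)*(b_1\eta)*\dots*(a_m\xi)*(b_m\eta),\qquad a_i,b_i\in k,$$
are Zariski dense in $\ff$.
\end{lemma}

\begin{proof}
As $k$ is infinite, $k^{2m}$ is Zariski dense in affine space, so we may assume that $k$ is algebraically closed. Let $Z_i$ be the closure of the set of such products with $2i$ factors. Each $Z_i$ is irreducible, and $0\in Z_i\subseteq Z_{i+1}$. Also $\dim Z_1\geq 2$, because $Z_1$ maps onto $\ff/[\ff,\ff]$.

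Suppose that $Z_{i+1}=Z_i$. Then $Z_i$ is stable under right translation by $a\xi$ and $b\eta$ for all $a,b\in k$. The stabilizer of $Z_i$ under right translation is a closed subgroup whose Lie algebra contains $\xi$ and $\eta$, so it is the whole group. Since $0\in Z_i$, we get $Z_i=\ff$. The dimension therefore increases at each step until $\ff$ is reached, and
$$\dim Z_m\geq\min(m+1,\dim\ff).$$

For $w\geq 2$, the degree $w$ part of $\ff$ is spanned by the $2^{w-2}$ elements $(\ad u_1)\cdots(\ad u_{w-2})[\xi,\eta]$ with $u_i\in\{\xi,\eta\}$. Thus $\dim\ff\leq 2+\sum_{w=2}^j2^{w-2}=m+1$, and $Z_m=\ff$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:density} is the usual argument for groups generated by irreducible subsets \cite[Proposition 2.2]{Bor91}. Rewriting Lie expressions as group words whose length depends only on the class goes back to Lazard \cite{Laz54}, and is used in a similar way for approximate groups in \cite{BG11}.
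\end{remark}

For the next two lemmas, fix a nilpotent Lie algebra $\fm$ of dimension $n\geq1$ and type $(c,j)$, together with an ideal $\fa$ as in the definition. Put $E=E(\fm)$ and $m=2^{j-1}$. Consider the ideals
$$\fm_0=\fm,\qquad \fm_i=\gamma_i(\fa)\quad(1\leq i\leq c+1).$$
They satisfy $\fm_{c+1}=0$ and $[\fa,\fm_i]\subseteq\fm_{i+1}$ for $0\leq i\leq c$. In a basis adapted to this chain, the matrices $\ad y$ and $A(y)$ are block triangular, with $c+1$ diagonal blocks (some possibly empty). Write
$$A(y)=D(y)+U(y),$$
where $D(y)$ is block diagonal and $U(y)$ is strictly block triangular. Every entry of $D$ or $U$ is either zero or an entry of $A$.

The map $D$ is a representation of the group $(\fm,*)$. It is the exponential of the block diagonal part of $\ad y$, and that part vanishes for $y\in\fa$. So $D(y)$ depends only on the class of $y$ in $\fm/\fa$.

For $x,y\in\fm$ and $w\in\ff$, let $w(x,y)\in\fm/\fa$ be the image of $w$ under the homomorphism that sends $\xi$ and $\eta$ to the classes of $x$ and $y$. This homomorphism exists because $\fm/\fa$ has class at most $j$.

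\begin{lemma}\label{lem:diagonal}
For every $x\in\fm$ and $w\in\ff$, the function $y\mapsto D(w(x,y))$ has entries in $E^m$.
\end{lemma}

\begin{proof}
Fix $x$ and one matrix entry. That entry of $D(w(x,y))$ is a polynomial in $(w,y)$. It thus defines a polynomial map from $\ff$ to a finite dimensional subspace of $k[\fm]$, and the set of $w$ sent into $E^m$ is Zariski closed. By Lemma \ref{lem:density} it suffices to consider $w=(a_1\xi)*(b_1\eta)*\dots*(a_m\xi)*(b_m\eta)$. For such $w$,
$$D(w(x,y))=D(a_1x)D(b_1y)\cdots D(a_mx)D(b_my).$$
The matrices $D(a_ix)$ are constant, and each of the $m$ matrices $D(b_iy)$ has entries in $E$ by Remark \ref{rem:E}.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $N=(c+1)m+c$. For every $x\in\fm$, every $t\in k$ and every integer $s\geq 0$, the function $y\mapsto\bigl(A(x)A(ty)\bigr)^s$ has entries in $E^N$.
\end{lemma}

\begin{proof}
Put $g=x*ty$, regarded as a function of $y$. The matrix $A(g)=A(x)A(ty)$ has entries in $E$, and hence so does $U(g)$. For each integer $a\geq0$ we have
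$$D(g)^a=D(ag)=D(w(x,y)),\qquad w=a(\xi*t\eta).$$
By Lemma \ref{lem:diagonal}, $D(g)^a$ has entries in $E^m$, whatever the value of $a$.

Now expand $(D(g)+U(g))^s$. There are only $c+1$ blocks, so a product containing more than $c$ factors $U(g)$ is zero. Therefore
$$A(g)^s=\sum_{i=0}^{c}\ \sum_{a_0+\dots+a_i=s-i}D(g)^{a_0}\,U(g)\,D(g)^{a_1}\cdots U(g)\,D(g)^{a_i},$$
where the $a_l$ are non-negative integers. A term with $i$ factors $U(g)$ has entries in $E^{(i+1)m+i}\subseteq E^N$.
\end{proof}

\begin{theorem}\label{thm:nilpotent}
Let $\fm$ be a nilpotent Lie algebra of dimension $n$ and type $(c,j)$, and let $N=(c+1)2^{j-1}+c$. Then
$$\dim M(\fm)\leq 1+n^{3N+1}.$$
\end{theorem}

\begin{proof}
We may assume $n\geq 1$. The matrix $z=A(x)A(ty)=A(x*ty)$ is unipotent, so $(z-1)^n=0$. In \eqref{eq:bch} we can therefore replace $\psi$ by its Taylor polynomial of degree $n-1$ at $1$. Write this polynomial as $\sum_{s=0}^{n-1}\psi_sz^s$, with $\psi_s\in\Q$.

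Fix $x\in\fm$ and $\lambda\in\fm^*$. Then
$$\lambda(x*y)=\lambda(x)+\int_0^1F_t(y)\,dt,\qquad F_t(y)=\sum_{s=0}^{n-1}\psi_s\,\lambda\Bigl(\bigl(A(x)A(ty)\bigr)^s\,y\Bigr).$$
By Lemma \ref{lem:powers}, $F_t$ belongs to $\fm^*E^N$ for every $t\in k$. Now $F_t$ is a polynomial in $t$ with coefficients in $k[\fm]$. By Lagrange interpolation, these coefficients are linear combinations of finitely many values $F_t$. So they lie in $\fm^*E^N$, and the integral does too.

It follows that the space $T$ of Lemma \ref{lem:module} is contained in $k+\fm^*E^N$. Hence
$$\dim M(\fm)\leq 1+n(\dim E)^N\leq 1+n^{3N+1}.\qedhere$$
\end{proof}

For later use, note that $3N+3=3(c+1)(2^{j-1}+1)\leq 3(c+1)2^j$. For $n\geq2$ this gives
\begin{equation}\label{eq:numbers}
1+n+n^{3N+1}\leq 3n^{3N+1}\leq n^{3N+3}\leq n^{3(c+1)2^j}.
\end{equation}

\begin{corollary}\label{cor:groups}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group of Hirsch length $n\geq2$. Suppose that the $(j+1)$-st term of its lower central series has class at most $c$, where $c,j\geq1$. Then $\Gamma$ embeds in the group $UT_d(\Z)$ of upper unitriangular integer matrices for some $d\leq n^{3(c+1)2^j}$.
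\end{corollary}

\begin{proof}
By the Mal'cev correspondence \cite[Chapter 6]{Seg83}, $\Gamma$ is a Zariski dense subgroup of $(\fm,*)$ for a nilpotent Lie algebra $\fm$ of dimension $n$ over $\Q$. The terms of the lower central series of $\Gamma$ are dense in those of $\fm$, so $\fm$ has type $(c,j)$. By Lemma \ref{lem:module} and Engel's theorem, exponentiating $M(\fm)$ embeds $\Gamma$ in $UT_d(\Q)$ with $d=\dim M(\fm)$. Conjugation by a suitable diagonal matrix clears the denominators of a finite generating set, and so moves $\Gamma$ into $UT_d(\Z)$. The bound on $d$ follows from Theorem \ref{thm:nilpotent} and \eqref{eq:numbers}.
\end{proof}

\section{The case of arbitrary Lie algebras}\label{sec:general}

Since all derivations of $\fm$ act on $M(\fm)$, this module extends to any semidirect product $\fp\ltimes\fm$ with no increase in dimension. We embed a given Lie algebra in such a product by Mal'cev's semisimple splitting; see \cite{Ner03} for this approach to Ado's theorem. We include the construction because we need to check that it preserves the type.

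\begin{lemma}\label{lem:splitting}
Let $\fg$ be a Lie algebra whose radical $\fr$ has type $(c,j)$. Then $\fg$ is a subalgebra of a semidirect product $\fp\ltimes\fm$, where $\fm$ is nilpotent of type $(c,j)$, has the same dimension as $\fr$, and contains the center of $\fg$.
\end{lemma}

\begin{proof}
Choose a Levi subalgebra $\fs$, and let $\fn=[\fg,\fr]$, which is a nilpotent ideal of $\fg$. By complete reducibility, the centralizer $\fr^{\fs}$ of $\fs$ in $\fr$ maps onto the abelian Lie algebra $\fr/\fn$. Let $\fh$ be a Cartan subalgebra of $\fr^{\fs}$. Its image is a Cartan subalgebra of $\fr/\fn$, so $\fr=\fh+\fn$.

For $h\in\fh$, let $S(h)$ be the semisimple part of $\ad h$ acting on $\fg$. Over an algebraic closure, $\fg$ is graded by the generalized weight spaces of the nilpotent algebra $\fh$. The weights are linear forms on $\fh$, and $S(h)$ acts on the space of weight $\alpha$ as the scalar $\alpha(h)$. Hence $S$ is linear and its values are commuting derivations. Moreover $S(h)$ is a polynomial in $\ad h$ without constant term, so
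$$S(h)\fs=0,\qquad S(h)\fg\subseteq\fn.$$
If $h\in\fh\cap\fn$, then $\ad h$ is nilpotent and $S(h)=0$. We can thus extend $S$ linearly to $\fr$ by declaring it to be zero on $\fn$.

Let $\ft=S(\fr)$, form the semidirect product $\widetilde\fg=\ft\ltimes\fg$, and put
$$\iota(r)=r-S(r)\quad(r\in\fr),\qquad \fm=\iota(\fr),\qquad\fp=\fs\oplus\ft.$$
The map $\iota$ is injective and is the identity on $\fn$. We have $[\widetilde\fg,\fm]\subseteq\fn\subseteq\fm$, so $\fm$ is a solvable ideal. The subspace $\fp$ is a complementary subalgebra, and so $\widetilde\fg=\fp\ltimes\fm$.

The algebra $\fm$ is spanned by $\fn$ and $\iota(\fh)$. For $h\in\fh$, the operator $\ad\iota(h)$ sends $\widetilde\fg$ into $\fg$, where it acts as the nilpotent part of $\ad h$. It is therefore nilpotent, and so is $\ad u$ for $u$ in the nilpotent ideal $\fn$. By Lie's theorem, the ad-nilpotent elements of a solvable Lie algebra form a subspace. Engel's theorem now shows that $\fm$ is nilpotent.

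Next let $\fa=\gamma_{j+1}(\fr)$. It has class at most $c$, and $\fa\subseteq\fn\subseteq\fm$ because $j\geq1$. Each $\ad h$ is nilpotent on $\fr/\fa$, so $S(h)\fr\subseteq\fa$. For $r,r'\in\fr$ we obtain
$$[\iota(r),\iota(r')]=[r,r']-S(r)r'+S(r')r\equiv\iota([r,r'])\pmod{\fa}.$$
Thus $\fa$ is an ideal of $\fm$, and $\iota$ induces an isomorphism of Lie algebras $\fr/\fa\cong\fm/\fa$. So $\fm$ has type $(c,j)$.

Finally, a central element $z$ of $\fg$ lies in $\fr^{\fs}$ and normalizes $\fh$, so $z\in\fh$. As $S(z)=0$, we have $z=\iota(z)\in\fm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\fp\ltimes\fm$ as in Lemma \ref{lem:splitting}. By Lemma \ref{lem:module}, the homomorphisms
$$\fg\longrightarrow\fp\ltimes\fm\longrightarrow\Der(\fm)\ltimes\fm$$
make $M(\fm)$ a $\fg$-module on which the center of $\fg$ acts faithfully. The kernel of the adjoint representation is the center, so $\fg\oplus M(\fm)$ is a faithful $\fg$-module. Since $\dim\fm\leq n$, Theorem \ref{thm:nilpotent} and \eqref{eq:numbers} give
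$$\mu(\fg)\leq n+1+n^{3N+1}\leq n^{3(c+1)2^j}.\qedhere$$
\end{proof}

\section{The case of metabelian Lie algebras}\label{sec:metabelian}

When $c=j=1$ it is more economical to use functions on the abelianization. The construction below is the Lie algebra form of the Kaloujnine--Krasner embedding into a wreath product, combined with the observation that its image lies in a small subalgebra.

\begin{lemma}\label{lem:metabelian}
Let $\fm$ be a nilpotent metabelian Lie algebra. Put $\fa=[\fm,\fm]$, $p=\dim\fm/\fa$ and $q=\dim\fa$. Then $\fm$ has a representation of dimension at most $(p+1)q^2+1$ whose kernel meets $\fa$ trivially.
\end{lemma}

\begin{proof}
Choose a vector space complement $V$ of $\fa$, and let $x\mapsto\bar x$ be the projection onto $V$. We consider polynomial functions of $y\in V$. We write $Y=\ad y$, and $\partial_u$ for the derivative in the direction $u\in V$.

Let $W$ be the span of the functions
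$$V\to\fa,\qquad y\mapsto Y^a\,b(y),$$
where $a\geq0$ and $b\colon V\to\fa$ is an affine map. Since $Y^q$ vanishes on $\fa$, we have $\dim W\leq q\cdot(p+1)q$. The operators $\ad u$ commute on $\fa$, because $\fa=[\fm,\fm]$ is abelian. Therefore
$$\partial_u\bigl(Y^ab(y)\bigr)=a\,Y^{a-1}[u,b(y)]+Y^a\,\partial_ub,$$
where the first term is absent if $a=0$. So $W$ is stable under every $\partial_u$.

For $x\in\fm$ define
$$\alpha_x(y)=e^Yx,\qquad\theta_x(y)=\sum_{a\geq0}\frac{Y^a\bar x}{(a+1)!},\qquad\phi_x=\alpha_x-\theta_x.$$
If $x\in\fa$, then $\phi_x=e^Yx\in W$. If $x\in V$, then $\phi_x$ is a linear combination of the functions $Y^a[y,x]$, so again $\phi_x\in W$. Thus $\phi$ is a linear map from $\fm$ to $W$.

The function $\theta_x$ is the logarithmic derivative $(\partial_{\bar x}e^y)e^{-y}$. Differentiating the adjoint action, and applying the Maurer--Cartan equation, gives
$$\partial_{\bar x}\alpha_{x'}=[\theta_x,\alpha_{x'}],\qquad\partial_{\bar x}\theta_{x'}-\partial_{\bar x'}\theta_x=[\theta_x,\theta_{x'}].$$
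It follows that
\begin{align*}
\partial_{\bar x}\phi_{x'}-\partial_{\bar x'}\phi_x
&=[\theta_x,\alpha_{x'}]+[\alpha_x,\theta_{x'}]-[\theta_x,\theta_{x'}]\\
&=[\alpha_x,\alpha_{x'}]-[\phi_x,\phi_{x'}]\\
&=\phi_{[x,x']}.
\end{align*}
In the last step we used that $\phi_x$ and $\phi_{x'}$ take values in the abelian ideal $\fa$, and that $\theta_{[x,x']}=0$.

This identity says exactly that
$$x\cdot(f,t)=(\partial_{\bar x}f+t\phi_x,\,0)$$
defines a representation of $\fm$ on $W\oplus k$. For $x\in\fa$ we have $\phi_x(0)=x$, so no nonzero element of $\fa$ acts as zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metabelian}]
The derived algebra of $\fg$ is a module over the abelian Lie algebra $\fg/[\fg,\fg]$. Its Fitting decomposition is $[\fg,\fg]=\fa_0\oplus\fa_1$, where both summands are ideals of $\fg$, the action on $\fa_0$ is nilpotent, and $\fa_1$ contains no nonzero central element. The quotient $\fm=\fg/\fa_1$ is then nilpotent and metabelian, and the center of $\fg$ injects into it.

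Let $p$ and $q$ be as in Lemma \ref{lem:metabelian}. The abelian Lie algebra $\fm/[\fm,\fm]$ has a faithful representation of dimension $p+1$. Its sum with the representation of Lemma \ref{lem:metabelian} is faithful for $\fm$. Adding the adjoint representation of $\fg$ gives a faithful representation of $\fg$, and so
$$\mu(\fg)\leq (p+1)q^2+1+(p+1)+n.$$
Since $(p+1)+q\leq n+1$, the inequality of arithmetic and geometric means gives $(p+1)q^2\leq\frac4{27}(n+1)^3$. Together with $p\leq n$, this proves the theorem.
\end{proof}

\end{document}
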